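\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\d{\partial}
\def\half{\tfrac12}

\title{Stable confined monopoles from two SU(2) adjoint scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that SU(2) gauge theory with two adjoint scalars and well separated symmetry breaking scales has a smooth static solution made of a magnetic monopole and two flux strings. No field is frozen, no symmetry is imposed, and no compactly supported perturbation lowers the energy. The strings are collinear and exponentially localized, and they carry exactly the flux of the monopole. We also construct periodic necklaces and bound the mass of the confined monopole.
\end{abstract}

\section{Introduction}

Magnetic flux cannot spread in a superconductor, so a monopole placed inside one must send its flux away along vortex lines~\cite{ANO}. The electric version of this effect underlies the picture of quark confinement due to Nambu and Mandelstam~\cite{NM}. A simple theory in which both the monopole and the superconductor are made of smooth fields is SU(2) gauge theory with two adjoint scalars. The vacuum value $v_1$ of the first scalar gives 't~Hooft--Polyakov monopoles~\cite{HP}, and the much smaller vacuum value $v_2$ of the second confines their flux.

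Chatterjee and Lahiri~\cite{CL} dualized this theory and found that the flux of a string is saturated by the monopoles attached to it. Their calculation freezes the first scalar in its vacuum, treats the monopoles as points, and takes the second scalar in the far field limit. It leaves open whether the full field equations have a solution that contains a monopole together with its strings.

In this paper we prove that they do. Fix any positive values of the gauge coupling $g$ and of the quartic couplings $\lambda_1,\lambda_2,\kappa$ in Eq.~(\ref{V}), and let $v_2/v_1$ be small enough. We construct a smooth static solution on $\R^3$ that minimizes the energy under all compactly supported perturbations. Its energy density decays exponentially with the distance from a straight line. At the two ends of the line it approaches strings of least tension, which together carry exactly its nonzero magnetic charge. If $\beta=2\lambda_2/g^2$ lies between $1/9$ and $9$, it is a unit monopole between two oppositely directed Nielsen--Olesen vortices, and its mass $M$ obeys
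\begin{equation}\label{massintro}
\frac{4\pi v_1-Cv_2}{g}\le M<M_{\rm HP}.
\end{equation}
Here $M_{\rm HP}$ is the mass of the free 't~Hooft--Polyakov monopole, and $C$ depends only on $g,\lambda_1,\lambda_2,\kappa$. In the existence proof the hierarchy of scales serves only to verify one property of the planar strings, and the proof applies at all couplings for which that property holds. We do not compute the threshold for $v_2/v_1$, and we do not claim that the solution is unique or axially symmetric.

A monopole with two strings was proposed by Hindmarsh and Kibble~\cite{HK}, who called it a bead; see also~\cite{AE,KV}. Chains of beads are known as necklaces~\cite{BV}. The closest work is that of Hindmarsh, Rummukainen and Weir~\cite{HRW}, who interpreted beads as kinks of a broken discrete symmetry and found them by numerical relaxation on a lattice. Confined monopoles and flux matching have also been studied in supersymmetric theories~\cite{Tong,ABEK}. We know of no earlier proof that beads or necklaces exist as solutions, stable or otherwise. Our method combines 't~Hooft's twisted torus~\cite{twist} with a sign-reversing boundary condition of the kind used for lattice monopoles~\cite{Cper}. Solutions that join two lower dimensional minimizers were constructed for scalar systems in~\cite{ABG}, and our use of the stress tensor follows the Hamiltonian identities of~\cite{Gui}.

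\section{Magnetic monopoles}

We consider static fields $u=(A_i,\phi_1,\phi_2)$ with $A_0=0$, written as vectors in internal space. The energy density is
\begin{align}
e&=\tfrac14F_{ij}\cdot F_{ij}+\half\sum_{a=1,2}D_i\phi_a\cdot D_i\phi_a+V,\\
V&=\frac{\lambda_1}{4}(|\phi_1|^2-v_1^2)^2+\frac{\lambda_2}{4}(|\phi_2|^2-v_2^2)^2+\frac\kappa2(\phi_1\cdot\phi_2)^2,\label{V}
\end{align}
where $D_i=\d_i+gA_i\times$ and $F_{ij}=\d_iA_j-\d_jA_i+gA_i\times A_j$. The mixing term was set to zero in~\cite{CL}. We keep $\kappa>0$, as in~\cite{HRW}, because otherwise there are vacua with $\phi_2$ parallel to $\phi_1$, and these have a massless photon. The energy is invariant under
\[
\sigma:\ (A,\phi_1,\phi_2)\mapsto(A,-\phi_1,\phi_2).
\]
Rescaling the fields replaces $(v_a,\lambda_a,\kappa)$ by $(gv_a,\lambda_a/g^2,\kappa/g^2)$ and the energy by a constant multiple. We use this to set $g=1$. The field equations are
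\begin{equation}\label{eom}
D_iD_i\phi_a=\frac{\d V}{\d\phi_a},\qquad D_iF_{ij}=J_j\equiv\sum_a\phi_a\times D_j\phi_a .
\end{equation}
All fields are adjoint, so on a torus they may be taken in any SO(3) bundle. On $\R^2$ and $\R^3$ they are ordinary SU(2) fields.

We write points as $(x,z)$, with $x\in\R^2$ and $r=|x|$, and call a surface of constant $z$ a slice. We split $e=e_\perp+e_\parallel$, where
\[
e_\parallel=\half\Big(|F_{13}|^2+|F_{23}|^2+\sum_a|D_3\phi_a|^2\Big).
\]
Thus $e_\perp$ is the energy density of the planar field obtained by restriction to a slice.

Where $\phi_1\ne0$, let $n=\phi_1/|\phi_1|$. The magnetic field is the 't~Hooft tensor
\begin{equation}
f_{ij}=n\cdot F_{ij}-n\cdot D_in\times D_jn
=\d_i(n\cdot A_j)-\d_j(n\cdot A_i)-n\cdot\d_in\times\d_jn .
\end{equation}
It is the curvature of the connection induced on the plane normal to $n$, and it changes sign under $\sigma$. Its flux out of a closed surface is $4\pi Q$, where the magnetic charge $Q$ is minus the degree of $n$ on that surface.

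Where $\phi_1$ and $\phi_2$ are linearly independent, let $m$ be the unit vector along the part of $\phi_2$ normal to $n$. We call $(n,m,n\times m)$ the Higgs frame. There $f=d\alpha$, with $\alpha=(n\times m)\cdot Dm$. If the Higgs frame exists on the boundary of a disk, it defines a loop in SO(3), and we call the disk odd if this loop is not contractible. If also $\phi_1\neq0$ throughout the disk, Stokes' theorem gives
\begin{equation}\label{nu}
\int f_{12}\,d^2x=\oint\alpha+2\pi\nu .
\end{equation}
Here $-\nu$ is the winding number of $m$ relative to a frame of the normal plane that extends over the disk. The integer $\nu$ is odd exactly when the disk is odd, and it is unchanged by uniformly small changes of the fields. For a whole slice on which $\phi_1\neq0$ we define
\[
N=\frac1{2\pi}\int f_{12}\,d^2x .
\]
On a torus, or on a plane where $e$ decays exponentially, $N$ equals the $\nu$ of any disk outside which the Higgs frame exists.

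Let us now collect the estimates we need. From Eq.~(\ref{eom}),
\[
\half\Delta|\phi_a|^2\ge\lambda_a|\phi_a|^2(|\phi_a|^2-v_a^2).
\]
Hence $|\phi_a|\le v_a$ for every solution on a torus, and for every planar solution with $e\to0$ at infinity.

We use two standard consequences of Uhlenbeck's theorems~\cite{Uhl}. First, on a flat torus of dimension two or three the energy has a smooth minimizer in each bundle. Indeed, a minimizing sequence has a subsequence that converges weakly in $H^1$ after gauge transformations, and the energy is lower semicontinuous.

Second, suppose a solution has $|\phi_a|\le v_a$ and energy at most $\Lambda$ in every unit ball. Then all covariant derivatives of $F$ and $\phi_a$ are bounded, by constants that depend only on $\Lambda$ and the couplings and that stay bounded as $v_2\to0$. Indeed, on balls of a fixed small radius $F$ is small in $L^{3/2}$, so there is a Coulomb gauge with $A$ bounded in $H^1$. In this gauge Eq.~(\ref{eom}) is elliptic with subcritical nonlinearities, and the usual bootstrap applies. Planar solutions are included as $z$-independent ones.

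In the radial gauge such bounds control all derivatives of the fields. Any sequence obeying them therefore has a subsequence that converges smoothly on compact sets, and all limits of fields below are meant in this sense. We write $C,c$ for positive constants whose values may change from line to line. Since $e$ is a sum of squares of quantities with bounded derivatives,
\begin{equation}\label{lip}
|\nabla e|\le C\sqrt e\le C .
\end{equation}

Next we show that all fields are massive. Differentiating Eq.~(\ref{eom}) and using the Bianchi identity, we find
\begin{align*}
D_iD_iF_{jk}&=\sum_a\phi_a\times(F_{jk}\times\phi_a)+O(e),\\
D_iD_iD_j\phi_a&=(V''D_j\phi)_a+J_j\times\phi_a+O(e),
\end{align*}
where primes are derivatives with respect to $\phi=(\phi_1,\phi_2)\in\R^6$. Also $\Delta V=|V'|^2+V''(D_j\phi,D_j\phi)$. Therefore
\[
\Delta e\ge\sum_{j<k}\sum_a|F_{jk}\times\phi_a|^2+\sum_j\big[2V''(D_j\phi,D_j\phi)+|J_j|^2\big]+|V'|^2-Ce^{3/2}.
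\]
At a vacuum, $V''$ is nonnegative, and its null vectors are the gauge directions $D_j\phi_a=\xi\times\phi_a$. For these, $\xi\cdot J_j=\sum_a|\xi\times\phi_a|^2>0$ unless $\xi=0$. Both quadratic forms above are thus positive definite near the vacua. There we also have $|V'|^2\ge cV$, because the three functions squared in Eq.~(\ref{V}) have independent gradients.

We can therefore fix $\mu>0$ and a small $\eta>0$ such that $\Delta e\ge\mu^2e$ wherever $e\le\eta$. We take $\eta$ so small that $V\le\eta$ implies $|\phi_1|\ge v_1/2$ and $|n\times\phi_2|\ge v_2/2$. The set
\[
S=\{e>\eta\}
\]
will be called the core. The Higgs frame exists outside it. On a ball of radius $\rho$ about $p$ that misses $S$, the maximum principle bounds $e(y)$ by $\eta\sum_i\cosh\mu(y_i-p_i)/\cosh(\mu\rho/\sqrt3)$. Hence
\begin{equation}\label{decay}
e(p)\le Ce^{-c\,{\rm dist}(p,S)} .
\end{equation}
By Eq.~(\ref{lip}), a ball of radius $1/2$ centred in $S$ contains energy at least $c$. So the part of $S$ in any region can be covered by unit balls whose number is at most $C$ times the energy of the unit neighbourhood of that region.

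Finally, any smooth field can be cut off where $e\le\eta$. Choose the gauge in which the Higgs frame is constant, and let $\phi^0$ be the corresponding vacuum. Then $|A|+|\nabla\phi|+|\phi-\phi^0|\le C\sqrt e$. For a cutoff function $0\le\zeta\le1$ with bounded gradient, replace
\begin{equation}\label{cut}
(A,\phi)\ \to\ \big(\zeta A,\ \phi^0+\zeta(\phi-\phi^0)\big).
\end{equation}
The new curvature is $\zeta F_{ij}+\d_i\zeta A_j-\d_j\zeta A_i+(\zeta^2-\zeta)A_i\times A_j$, so the new energy density is at most $Ce$. This operation commutes with gauge transformations and with $\sigma$.

\section{The lightest $\phi_2$ string}\label{planar}

Call a smooth field on $\R^2$ a string if $e_\perp\to0$ at infinity and all large disks are odd. Let $\tau$ be the infimum of the energy of strings, and call a string minimal if its energy is $\tau$. A minimal string solves Eq.~(\ref{eom}), and it decays exponentially by Eq.~(\ref{decay}).

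Let $\Sigma_R$ be the square torus of side $R$, carrying the nontrivial SO(3) bundle, and let $\tau_R$ be the least energy on it. If the Higgs frame on $\Sigma_R$ exists outside some disjoint disks, then an odd number of these disks are odd. Conversely, a string cut off by Eq.~(\ref{cut}) can be placed on $\Sigma_R$ for large $R$. This gives $\limsup\tau_R\le\tau$.

Consider a sequence of strings, or of fields on $\Sigma_R$ with $R\to\infty$. Suppose that the energies, the scalars and all covariant derivatives of $F$ and $\phi_a$ are uniformly bounded. By the covering argument, $\{e_\perp>\eta\}$ lies in a bounded number of unit disks. Along a subsequence these fall into groups of bounded diameter whose mutual distances diverge. Enclose each group in a disk of fixed radius. One of these disks is odd, and we take the limit centred on it.

The limit has finite energy and a Lipschitz energy density, so $e_\perp\to0$ at infinity. Its large disks are odd, because the other groups recede. It is therefore a string, and has energy at least $\tau$. We conclude that the lower limit of the energies is at least $\tau$, and that
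\begin{equation}\label{compact}
\parbox{0.82\textwidth}{\it if the energies tend to $\tau$, then after translations a subsequence converges to a minimal string, with no energy lost at infinity.}
\end{equation}
Applied to the minimizers on $\Sigma_R$, this shows that $\tau_R\to\tau$ and that minimal strings exist.

The property on which our construction rests is
\begin{equation}\label{H}
\mbox{\it $\phi_1$ has no zero on any minimal string.}
\end{equation}
Let us prove it for $v_2\ll v_1$. Rescale lengths so that $v_1=1$ and $v_2=\epsilon$, which leaves the quartic couplings unchanged. Fields with $\phi_1$ a constant unit vector, $A$ parallel to it and $\phi_2$ normal to it form an Abelian Higgs model. The energy of its vortex is proportional to $\epsilon^2$, so $\tau\le C\epsilon^2$. The constant in Eq.~(\ref{lip}) is uniform in $\epsilon$, so a minimal string has $\sup e_\perp\le C\tau^{1/3}$. For small $\epsilon$ this forces $|\phi_1|\ge1/2$, which proves (\ref{H}).

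In this regime we can also identify the minimal strings. Write $\phi_2=sn+K$ with $K\perp n$, and put $\omega=\sup\sqrt{e_\perp}$. Compare the minimal string with the field
\[
u'=(A-n\times Dn,\ n,\ K).
\]
For its connection $D'$ we have $D'n=0$ and $F'_{12}=f_{12}n$. The part of $D\phi_2$ normal to $n$ is $D'K+sDn$. Using $|F_{12}|,|D\phi_2|,|Dn|\le C\omega$ and $s^2\le|\phi_2|^2\le\epsilon^2$, we obtain
\begin{align*}
f_{12}^2&\le|F_{12}|^2+C\omega|Dn|^2,\\
|D'K|^2&\le|D\phi_2|^2+C\omega(s^2+|Dn|^2),\\
(|K|^2-\epsilon^2)^2&\le(|\phi_2|^2-\epsilon^2)^2+2\epsilon^2s^2 .
\end{align*}
It follows that
\[
e_\perp-e'_\perp\ge\frac{\lambda_1}4(|\phi_1|^2-1)^2+\Big(\frac18-C\omega\Big)|Dn|^2+\Big(\frac\kappa8-C\omega-\frac{\lambda_2\epsilon^2}2\Big)s^2 .
\]
For small $\epsilon$ all the coefficients are positive. The field $u'$ has the same Higgs frame, so it is again a string and cannot have lower energy. Hence $|\phi_1|=1$, $Dn=0$ and $s=0$. Every minimal string is thus an Abelian Higgs vortex, with odd $N$ and
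\[
e_\perp=\half f_{12}^2+\half|DK|^2+\frac\beta8(\epsilon^2-|K|^2)^2,\qquad\beta=2\lambda_2 .
\]

Bogomolny's identity~\cite{JT} reads
\[
\pi\epsilon^2N=\int\big[\half f_{12}(\epsilon^2-|K|^2)-n\cdot D_1K\times D_2K\big]d^2x,
\]
and gives $\tau\ge\min(1,\sqrt\beta)\,\pi\epsilon^2|N|$. For an upper bound, take the unit vortex at $\beta=1$. It has gradient energy $G>0$, and equal magnetic and potential energies $P>0$, with $G+2P=\pi\epsilon^2$. An optimal dilation gives $\tau\le G+2\sqrt\beta P$. For $\beta\neq1$ this is strictly less than $\max(1,\sqrt\beta)\,\pi\epsilon^2$. Since $N$ is odd, the two bounds imply
\begin{equation}\label{range}
N=\pm1\qquad\mbox{for}\quad 1/9\le\beta\le9 .
\end{equation}

The minimizer of the Abelian Higgs energy with winding number one is the rotationally symmetric Nielsen--Olesen vortex, uniquely up to translations and gauge transformations. For $\beta=1$ this is a theorem of Taubes~\cite{JT}, and Murakami~\cite{Mur} has recently proved it for every $\beta>0$. So in the range (\ref{range}) there are just two minimal strings up to these transformations, and $\sigma$ exchanges them. We use~\cite{Mur} only for this identification when $\beta\ne1$, and through it for the upper bound on the mass. The existence proof does not depend on it.

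\section{Monopoles and strings in a twisted box}\label{box}

We now allow arbitrary positive couplings satisfying (\ref{H}), and force a monopole onto the string by a boundary condition. A box is $\Sigma_R\times[0,L]$, with $R$ large and $L\ge2$, whose ends are identified by a gauge transformation combined with $\sigma$. As on an ordinary torus, the energy has a smooth minimizer. We extend it to all $z$ by the identification. Define
\[
E(z)=\int e\,d^2x,\qquad X(z)=E(z)-\tau_R .
\]
Since $\int e_\perp d^2x\ge\tau_R$, we have $X\ge\int e_\parallel d^2x\ge0$. We call $\int_0^LX\,dz$ the excess.

Let us first find boxes whose excess is bounded independently of $R$ and $L$. Let $u$ be a minimizer on $\Sigma_R$. Choose a smooth function $\chi(|\phi_2|)$ that equals $0$ for $|\phi_2|\le v_2/4$ and $1$ for $|\phi_2|\ge v_2/2$. Let $U$ be the rotation through the angle $\pi\chi$ about $\phi_2$. This is a smooth gauge transformation, and it fixes $\phi_2$. The field $\tilde u=U\sigma u$ has the same energy density as $u$, and
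\[
\tilde u-u=(b,\gamma,0),\qquad \gamma=-U\phi_1-\phi_1 .
\]
Both $U$ and $\gamma$ are smooth covariant functions of the scalars, so $|b|+|D\gamma|\le C|D\phi|$. Where $\chi=1$ we have $\gamma=-2(\phi_1\cdot\phi_2)\phi_2/|\phi_2|^2$, and elsewhere $V\ge c$. In both cases $|\gamma|^2\le CV$.

Now take the field $u+t(z)(b,\gamma,0)$ with $A_3=0$, where $t$ rises smoothly from $0$ to $1$ inside $0<z<1$ and then stays constant. Its planar curvature is
\[
(1-t)F_{12}+t\tilde F_{12}-t(1-t)\,b_1\times b_2 .
\]
Since $e_\perp(u)$ is uniformly bounded, the energy density of this field is at most $Ce_\perp(u)$ for $0\le z\le1$. It equals $e_\perp(u)$ for $z\ge1$. The two ends are related by $U\sigma$, so the field defines a box, and its excess is at most $C\tau_R$. The minimizer in this box therefore satisfies
\begin{equation}\label{excess}
\int_0^LX\,dz\le M_0,
\end{equation}
with $M_0$ independent of $R$ and $L$.

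The rest of this section applies to the minimizer in any box satisfying Eq.~(\ref{excess}). A slab of unit thickness has energy at most $\tau_R+M_0$. The estimates of Section~2 therefore hold uniformly, and the core is covered by unit balls whose centres $p_j$ number at most $C$ in each unit slab. Eq.~(\ref{decay}) gives $\sqrt{e(p)}\le C\sum_je^{-c|p-p_j|}$, so the integral of $\sqrt e$ over a slice is bounded. By Eq.~(\ref{lip}),
\begin{equation}\label{Xlip}
|E'(z)|\le C .
\end{equation}

Let $S_z$ be the part of the core in the slice $z$. It is never empty, because the bundle on the slice is nontrivial. We claim that there are $\delta,c_0,\ell>0$ such that, for all large $R$,
\begin{equation}\label{good}
X(z)\le\delta\quad\Longrightarrow\quad|\phi_1|\ge c_0\ \mbox{on the slice, and}\ \ {\rm diam}\,S_z\le\ell .
\end{equation}
If not, there are slices with $R\to\infty$ and $X\to0$ on which either $\min|\phi_1|\to0$ or ${\rm diam}\,S_z\to\infty$. By (\ref{compact}), a subsequence converges to a minimal string without loss of energy, while $\int e_\parallel d^2x\to0$. Eq.~(\ref{lip}) then gives $e\le\eta$ outside a fixed disk, and in particular $|\phi_1|\ge v_1/2$ there. Inside that disk $|\phi_1|$ is bounded below by (\ref{H}). This is a contradiction.

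We call a slice good if $X\le\delta$. By Eqs.~(\ref{excess}) and (\ref{Xlip}), the values of $z$ in one period that are not good lie in a bounded number of unit intervals. On a good slice the flux $N(z)$ is an odd integer, and it is constant along any interval of good slices. The boundary condition gives
\begin{equation}\label{flip}
N(z+L)=-N(z)\neq N(z).
\end{equation}

We also need to know that the string cannot jump sideways. Let $z$ and $z'$ be good, and choose a point $\xi(z)\in S_z$. The core between the two slices is covered by at most $C(1+|z-z'|)$ unit balls. So there is a vertical cylinder centred on $\xi(z)$, of radius between $\ell+1$ and $C(1+|z-z'|)$, whose wall misses the core between these slices. Its cross section at $z$ contains $S_z$ and is odd. By continuity its cross section at $z'$ is odd, and must meet $S_{z'}$. Thus
\begin{equation}\label{track}
|\xi(z)-\xi(z')|\le C(1+|z-z'|).
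\end{equation}
If the torus is too small to contain such a cylinder, this bound holds trivially.

\section{Flux tubes}\label{tubes}

We now remove the box. Take any sequence of boxes with $R,L\to\infty$ satisfying Eq.~(\ref{excess}). Along a subsequence, the values of $z$ that are not good fall into groups of bounded length whose mutual distances diverge. By Eq.~(\ref{flip}) there is a group on whose two sides $N$ takes different values. Translate it into $|z|<z_0$, with $z_0$ fixed, and translate sideways so that $\xi(z_0)=0$. Every bounded range of slices with $|z|\ge z_0$ is then eventually good. By Eq.~(\ref{track}), their cores lie in $r\le C(1+|z|)$.

Let $u$ be a limit of these minimizers. It is a smooth solution of Eq.~(\ref{eom}) on $\R^3$. A smooth compactly supported perturbation $\delta u$ can be added to the minimizer in any sufficiently large box, and it does not lower the energy there. Passing to the limit gives
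\begin{equation}\label{stable}
\int\big[e(u+\delta u)-e(u)\big]\,d^3x\ge0,
\end{equation}
whatever the size of $\delta u$.

By Fatou's lemma, the energy of $u$ in a slab of thickness $h$ is at most $h\tau+M_0$. So $e\to0$ as $r\to\infty$, uniformly for bounded $z$, and the core is bounded in each slab. For $|z|\ge z_0$, the limit inherits the bounds $|\phi_1|\ge c_0$, ${\rm diam}\,S_z\le\ell$ and $S_z\subset\{r\le C(1+|z|)\}$. The integer $\nu$ of a disk containing these cores is preserved in the limit. Hence
\begin{equation}\label{Npm}
N(z)=N_\pm\quad\mbox{for }\pm z\ge z_0,\qquad N_\pm\mbox{ odd},\qquad N_+\ne N_- .
\end{equation}
By continuity in $z$, large disks are odd in every slice. Every slice is therefore a string, $\int e_\perp d^2x\ge\tau$, and the mass
\begin{equation}\label{mass}
M=\int_{-\infty}^\infty\big[E(z)-\tau\big]\,dz
\end{equation}
has a nonnegative integrand and obeys $M\le M_0$. The proof of Eq.~(\ref{Xlip}) applies to $u$ as well, so
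\begin{equation}\label{ends}
E(z)\to\tau,\qquad\int e_\parallel\,d^2x\to0\qquad\mbox{as }z\to\pm\infty .
\end{equation}

Let us show that the two strings are straight and collinear. Choose $\xi(z)\in S_z$ for $|z|\ge z_0$, and put $\xi=0$ otherwise. Then the core lies in $|x-\xi(z)|\le C$, and the cylinder argument gives Eq.~(\ref{track}) for all $z,z'$. It follows that $|x-\xi(z)|\le C[1+{\rm dist}((x,z),S)]$, so
\begin{equation}\label{loc}
e(x,z)\le Ce^{-c|x-\xi(z)|}.
\end{equation}
The stress tensor
\[
T_{ij}=F_{ik}\cdot F_{jk}+\sum_aD_i\phi_a\cdot D_j\phi_a-\delta_{ij}e
\]
is symmetric and conserved. It has $T_{33}=e_\parallel-e_\perp$, and $|T_{3j}|\le C\sqrt{e_\parallel e_\perp}$ for $j=1,2$. Eq.~(\ref{loc}) lets us integrate the conservation law over slices, which gives
\begin{equation}\label{stress}
\frac d{dz}\int T_{33}\,d^2x=0,\qquad\frac d{dz}\int T_{3j}\,d^2x=0,\qquad\frac d{dz}\int x_jT_{33}\,d^2x=\int T_{3j}\,d^2x .
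\end{equation}
By Eq.~(\ref{ends}), $\int T_{33}\,d^2x=-\tau$ and $\int T_{3j}\,d^2x=0$. The moment $\int x\,T_{33}\,d^2x$ is thus independent of $z$, and a translation makes it zero. Then
\[
\tau\,\xi(z)=\int\big(x-\xi(z)\big)T_{33}\,d^2x,
\]
and the right hand side is bounded by Eq.~(\ref{loc}). So $\xi$ is bounded, and
\begin{equation}\label{tube}
e(x,z)\le Ce^{-cr}\qquad\mbox{for all }z .
\end{equation}

By (\ref{compact}) and Eq.~(\ref{ends}), every sequence of slices with $z\to\pm\infty$ has a subsequence converging to a minimal string of flux $N_\pm$. No translation is needed, because of Eq.~(\ref{tube}). The limit has $\int x\,e_\perp d^2x=0$, so it is centred on the axis. When the centred minimal string of given flux is unique, the slices converge without passing to a subsequence.

The zeros of $\phi_1$ lie in a bounded set. Enclose them in a cylinder and let its radius grow. By Eq.~(\ref{tube}) the magnetic flux through the wall tends to zero, while the flux out of the ends tends to $2\pi(N_+-N_-)$. Restoring $g$, we have
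\begin{equation}\label{sat}
\frac{4\pi Q}{g}=\frac{2\pi N_+}{g}-\frac{2\pi N_-}{g}\neq0 .
\end{equation}
In particular $\phi_1$ has a zero, so there is a monopole. This completes the proof of our main result.

\medskip\noindent
{\it For all positive couplings satisfying (\ref{H}), the field equations have a smooth static solution on $\R^3$ with nonzero magnetic charge and finite mass (\ref{mass}). It is stable in the sense of Eq.~(\ref{stable}), is confined to a straight tube as in Eq.~(\ref{tube}), and approaches minimal strings along subsequences at both ends. These strings saturate its flux according to Eq.~(\ref{sat}). For any fixed $g,\lambda_1,\lambda_2,\kappa>0$, condition (\ref{H}) holds when $v_2/v_1$ is small enough. If moreover $1/9\le\beta\le9$, then $Q=N_+=-N_-=\pm1$, and the two ends converge to Nielsen--Olesen vortices centred on the same axis.}
\medskip

The same estimates produce necklaces. Fix $L>\max(2,M_0/\delta)$ and let only $R$ tend to infinity. By Eq.~(\ref{excess}) there is a good slice, which we place at $z=0$ with $\xi(0)=0$. The identification of the ends survives in the limit, since the derivatives of the gauge transformation involved are bounded in terms of the connections. The limit has finite energy per period. Its core therefore lies in a cylinder, and Eq.~(\ref{tube}) holds. As before $N(0)$ is odd, and $N(jL)=(-1)^jN(0)$ for integer $j$. Thus {\it under (\ref{H}), for every large $L$ there is a smooth solution, periodic up to gauge with period $2L$, whose successive cells of length $L$ carry alternately positive and negative magnetic charge.}

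Eq.~(\ref{stress}) also shows why the monopole has two strings. For any solution that obeys Eq.~(\ref{tube}) and has $\int e_\parallel d^2x\to0$ at both ends, the first identity makes the tensions at the two ends equal. A single string of winding number two ending on the monopole, as considered in~\cite{CL}, matches the flux but cannot be static.

\section{The mass of the confined monopole}

We return to $g=v_1=1$ and small $v_2=\epsilon$. In the following lower bound the constants are independent of $\epsilon$, and $\beta$ is arbitrary. We may suppose that $M\le4\pi$, so that Eq.~(\ref{lip}) holds uniformly.

Let $\mathcal G$ be the closed set of $z$ with $E(z)\le\tau+\epsilon$. Its complement is bounded and has length at most $4\pi/\epsilon$. On slices in $\mathcal G$ we have $\sup e\le C\epsilon^{1/3}$, so $|\phi_1|\ge1/2$. The flux $N$ is thus defined, odd and locally constant on $\mathcal G$, and
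\[
\Big|\int\phi_1\cdot F_{12}\,d^2x-2\pi N\Big|\le\int\Big(\big||\phi_1|-1\big|\,|F_{12}|+\half|Dn|^2\Big)d^2x\le CE(z)\le C\epsilon .
\]
Let $z_2$ be the first point of $\mathcal G$ at which $N\ne N_-$, and let $z_1$ be the last point of $\mathcal G$ before it. These exist by Eq.~(\ref{Npm}) and local constancy. Then $z_2-z_1\le4\pi/\epsilon$ and $|N(z_2)-N(z_1)|\ge2$.

With $B_i=\half\varepsilon_{ijk}F_{jk}$, the Bianchi identity gives $e\ge|B_i\cdot D_i\phi_1|=|\d_i(\phi_1\cdot B_i)|$. Integrating between the two slices, we find
\[
M+\tau(z_2-z_1)\ge\int_{z_1}^{z_2}E\,dz\ge4\pi-C\epsilon .
\]
Since $\tau\le C\epsilon^2$, this gives $M\ge4\pi-C\epsilon$, which is the lower bound in Eq.~(\ref{massintro}).

For the upper bound let $1/9\le\beta\le9$. Let $\theta$ be the azimuthal angle, and let $\hat\theta$ and $\hat z$ be the usual unit vectors, regarded as internal directions. The Nielsen--Olesen vortex
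\[
\phi_1=\hat z,\qquad\phi_2=\psi(r)\hat\theta,\qquad A=(w(r)-1)\hat z\,d\theta
\]
is then a minimal string. Its profiles approach their limits exponentially, $w$ decreases from $w(0)=1$ to $0$, and $(w'/r)'=\psi^2w/r$~\cite{BC}. We combine it with the 't~Hooft--Polyakov monopole
\[
\phi_1=h(|y|)\,\hat y,\qquad A_i=-\big(1-q(|y|)\big)\,\hat y\times\d_i\hat y,\qquad y=(x,z).
\]
From here on $A$, $D$ and $F$ refer to this monopole. Put
\[
W=\hat z+A_\theta=q\,\hat z+(1-q)\cos\vartheta\;\hat y,
\]
where $\vartheta$ is the polar angle. Axial symmetry gives $D_\theta\phi_1=W\times\phi_1$, and $F_{j\theta}=D_jW$ for $j=r,z$. Also $|W|=1$ on the axis, $W\perp\hat\theta$, and $D_r\hat\theta=D_z\hat\theta=0$.

As a trial field we keep the monopole's $\phi_1$ and take
\begin{equation}\label{trial}
A^{\rm tr}=A-(1-w)W\,d\theta,\qquad\phi_2=\psi\,\hat\theta .
\end{equation}
This field is smooth and has $\phi_1\cdot\phi_2=0$. The change in the connection simply replaces $W$ by $wW$. The equation for $w$ gives the identity
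\begin{equation}\label{factor}
\int_0^\infty\Big[|D_r(wW)|^2+\psi^2w^2|W|^2\Big]\frac{dr}r=\int_0^\infty\Big[w^2|D_rW|^2+w'^2+\psi^2w^2\Big]\frac{dr}r .
\end{equation}
Indeed, the difference of the two sides is the integral of $\d_r[ww'(|W|^2-1)/r]$, which vanishes. This is a factorization of the kind used in~\cite{LM}.

Let $e_{\rm HP}$ be the energy density of the free monopole, and let
\[
e_\theta=\frac{|D_rW|^2+|D_zW|^2+|W\times\phi_1|^2}{2r^2}
\]
be the part of it that has a $\theta$ index. By Eq.~(\ref{factor}), the energy of a slice of the trial field is exactly
\[
\tau+\int\big[e_{\rm HP}-(1-w^2)e_\theta\big]d^2x .
\]
The integrand is nonnegative, and its integral over all space is
\[
M_1=M_{\rm HP}-\int(1-w^2)\,e_\theta\,d^3x<M_{\rm HP}.
\]

It remains to put this field in a box. The calculation did not use the equations for $h$ and $q$. We may therefore truncate their exponentially small tails, so that $h=1$ and $q=0$ outside a large ball, while keeping $M_1<M_{\rm HP}$. Outside that ball the trial field is Abelian, with $\alpha=w\cos\vartheta\,d\theta$.

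For large $Z$, interpolate the factor $\cos\vartheta$ smoothly to $\pm1$ over $Z\le\pm z\le Z+1$. The gradient of the interpolating factor is at most $C(r+r^2)/Z^2$. By Eq.~(\ref{factor}), with this factor in place of $W$, these two slabs contribute an excess $O(Z^{-4})$. Beyond them the field is a straight vortex with $\alpha=\pm w\,d\theta$. The two ends are thus related by $\sigma$ and a gauge transformation, and we identify them at $z=\pm(Z+2)$, so that $L=2Z+4$.

Finally, cut the field off at $r=R/3$ by Eq.~(\ref{cut}) and extend it by the vacuum to $\Sigma_R$. For each $Z$ we can choose $R\ge Z$ so large that both the cost of this cutoff and $L|\tau_R-\tau|$ are less than $1/Z$. The minimizers in these boxes have excess at most $M_1+o(1)$ as $Z\to\infty$. The construction of Section~\ref{tubes} applies to them, and gives a solution with $M\le M_1$.

We have shown that {\it for $1/9\le\beta\le9$ and small $v_2/v_1$, the solution of Section~\ref{tubes} can be chosen to satisfy both bounds in Eq.~(\ref{massintro}).} Once the tension of its strings is subtracted, the confined monopole is strictly lighter than the free one, and its mass falls below the Bogomolny value $4\pi v_1/g$ by at most a term of order $v_2$.

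\begin{thebibliography}{99}
\bibitem{ANO} A.~A.~Abrikosov, Sov.\ Phys.\ JETP {\bf 5} (1957) 1174; H.~B.~Nielsen and P.~Olesen, Nucl.\ Phys.\ B {\bf 61} (1973) 45.
\bibitem{NM} Y.~Nambu, Phys.\ Rev.\ D {\bf 10} (1974) 4262; S.~Mandelstam, Phys.\ Rept.\ {\bf 23} (1976) 245.
\bibitem{HP} G.~'t~Hooft, Nucl.\ Phys.\ B {\bf 79} (1974) 276; A.~M.~Polyakov, JETP Lett.\ {\bf 20} (1974) 194.
\bibitem{CL} C.~Chatterjee and A.~Lahiri, {\it Monopoles and flux strings from SU(2) adjoint scalars}, arXiv:0906.4961.
\bibitem{HK} M.~Hindmarsh and T.~W.~B.~Kibble, Phys.\ Rev.\ Lett.\ {\bf 55} (1985) 2398.
\bibitem{AE} M.~Aryal and A.~E.~Everett, Phys.\ Rev.\ D {\bf 35} (1987) 3105.
\bibitem{KV} T.~W.~B.~Kibble and T.~Vachaspati, {\it Monopoles on strings}, J.\ Phys.\ G {\bf 42} (2015) 094002, arXiv:1506.02022.
\bibitem{BV} V.~Berezinsky and A.~Vilenkin, Phys.\ Rev.\ Lett.\ {\bf 79} (1997) 5202.
\bibitem{HRW} M.~Hindmarsh, K.~Rummukainen and D.~J.~Weir, {\it New solutions for non-Abelian cosmic strings}, arXiv:1607.00764; {\it Numerical simulations of necklaces in SU(2) gauge-Higgs field theory}, arXiv:1611.08456.
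\bibitem{Tong} D.~Tong, {\it Monopoles in the Higgs phase}, hep-th/0307302.
\bibitem{ABEK} R.~Auzzi, S.~Bolognesi, J.~Evslin and K.~Konishi, {\it Nonabelian monopoles and the vortices that confine them}, hep-th/0312233.
\bibitem{twist} G.~'t~Hooft, Nucl.\ Phys.\ B {\bf 153} (1979) 141.
\bibitem{Cper} A.~S.~Kronfeld and U.-J.~Wiese, Nucl.\ Phys.\ B {\bf 357} (1991) 521; A.~C.~Davis, T.~W.~B.~Kibble, A.~Rajantie and H.~Shanahan, JHEP {\bf 11} (2000) 010.
\bibitem{ABG} S.~Alama, L.~Bronsard and C.~Gui, Calc.\ Var.\ PDE {\bf 5} (1997) 359; M.~Schatzman, ESAIM Control Optim.\ Calc.\ Var.\ {\bf 8} (2002) 965.
\bibitem{Gui} C.~Gui, J.\ Funct.\ Anal.\ {\bf 254} (2008) 904.
\bibitem{Uhl} K.~K.~Uhlenbeck, {\it Connections with $L^p$ bounds on curvature}, Commun.\ Math.\ Phys.\ {\bf 83} (1982) 31.
\bibitem{JT} A.~Jaffe and C.~Taubes, {\it Vortices and Monopoles}, Birkh\"auser, Boston (1980).
\bibitem{Mur} K.~Murakami, {\it Uniqueness and axial symmetry of degree-one minimizers for the magnetic Ginzburg--Landau energy}, arXiv:2612.37158.
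\bibitem{BC} M.~S.~Berger and Y.~Y.~Chen, J.\ Funct.\ Anal.\ {\bf 82} (1989) 259.
\bibitem{LM} L.~Lassoued and P.~Mironescu, J.\ Anal.\ Math.\ {\bf 77} (1999) 1.
\end{thebibliography}

\end{document}
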